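\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\makeatletter \@addtoreset{equation}{section} \makeatother
\newcommand{\noi}{\vspace{10pt}\noindent}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bD}{\overline{\mathbb{D}}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cW}{{\cal W}}
\newcommand{\pa}{\partial}
\newcommand{\bpa}{\bar{\partial}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\proofbox}{\hfill$\Box$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

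\begin{document}
\title{\Large{\bf A Smooth Twistor Theorem for Triplectic,\\
Para-Hypercomplex and Self-Dual Geometry}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the general local $C^{\infty}$ solution of the para-hypercomplex
equations, which govern triplectic manifolds without bi-Darboux coordinates.
Every smooth germ, in every dimension, is obtained from free functions by a
nonlinear Riemann--Hilbert problem. Hence every germ extends to a global
structure on $\R^{2n}$, and is a limit of real-analytic germs. By the same
method, every smooth self-dual metric of signature $(2,2)$ is locally conformal
to a Zollfrei self-dual metric on $S^{2}\times S^{2}$. Thus the global twistor
construction of LeBrun and Mason contains all local solutions, and the
nonlinear graviton construction holds locally in split signature without
analyticity. The main tool is a Newlander--Nirenberg theorem with smoothness up
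to the totally real edge of a wedge.
\end{abstract}

\begin{quote}
MSC number(s): 32L25; 32W05; 37K25; 53C26; 53C28; 53D17.
\end{quote}

\tableofcontents

\section{Introduction}

\noi
A {\em para-hypercomplex} manifold is a $2n$-dimensional manifold with a linear
pencil of $n$-dimensional foliations. Batalin and Bering \cite{bb}, following
Grigoriev and Semikhatov \cite{gs}, showed that the Casimirs of a triplectic
manifold form such a manifold, and that bi-Darboux coordinates exist precisely
when its Obata connection is flat. This leaves the question of what the curved
structures are. In coordinates one asks for the general solution of the
nonlinear system (\ref{commute}) below. In bi-Hamiltonian geometry the same
structures are Kronecker webs of codimension $n$ \cite{zakh,krynski,panasyuk}.
For $n=2$ they are special self-dual conformal structures of signature $(2,2)$.

\noi
For real-analytic structures the general solution comes from Penrose's nonlinear
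graviton construction \cite{penrose}, which starts by complexifying the
manifold. In positive signature self-dual structures are analytic, so nothing is
lost \cite{ahs}. In split signature the equations are ultrahyperbolic, and their
solutions need not be analytic; see the survey \cite{dw}.

\noi
The closest earlier work in the smooth category is that of LeBrun and Mason
\cite{lm02,lm07}. They describe self-dual structures on $S^{2}\times S^{2}$ near
the standard one by holomorphic discs with boundary on a deformed
$\R P^{3}\subset\C P^{3}$. These structures are {\em Zollfrei}, which means that
all null geodesics are closed, and their argument uses the compactness of the
whole space. On the side of webs, Turiel \cite{turiel} classifies smooth germs
of codimension one, while his models in higher codimension require analyticity.
As far as we know, it has been open whether an arbitrary smooth germ has such a
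twistor description, and whether it extends to a global solution. One cannot
simply cut off a local solution, because that destroys the equations.

\noi
The purpose of this paper is to answer both questions affirmatively. The Twistor
Theorem~\ref{thmtwistor} produces every smooth para-hypercomplex germ from $n$
free functions of $n+1$ variables. The Zollfrei Theorem~\ref{thmzollfrei} shows
that every smooth self-dual germ of split signature occurs in the LeBrun--Mason
family. So the Zollfrei property imposes no local condition.

\noi
The proof attaches a disc of spectral parameters to each point and collapses the
real leaves over the boundary circle. This blow-down is taken from
\cite{lm02,lm07}; its flat model is studied in \cite{eg}. For a germ, the result
is not a complex manifold but only a wedge with a totally real edge, and we need
holomorphic coordinates which are smooth up to that edge. The
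Newlander--Nirenberg theorems of Catlin \cite{catlin} and of Hanges and
Jacobowitz \cite{hj} assume a smooth boundary and do not apply. Our Wedge
Lemma~\ref{lemwedge} supplies the coordinates. Its proof combines H\"ormander's
$L^{2}$ estimate with finite differences of dilations in a rapidly convergent
iteration. The idea of deriving boundary smoothness for $\bpa$ from estimates
with polynomial losses goes back to Dufresnoy \cite{dufresnoy}.

\noi
Section~\ref{seclax} puts the three geometries into a common form, and
Section~\ref{secthm} states the two theorems. Section~\ref{secrh} solves the
Riemann--Hilbert problem. Section~\ref{seccas} constructs the local twistor
coordinates, and Section~\ref{secproof} completes the proofs.
Section~\ref{seccons} draws consequences for triplectic manifolds and for
analytic approximation. The Wedge Lemma is proved in Appendix~\ref{appwedge}.

\subsection{Notation}

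\noi
All structures are $C^{\infty}$ unless otherwise stated. We write $B_{r}$ for the
ball of radius $r$ in $\C^{n}$ and $\D$ for the open unit disc, with coordinate
$\zeta$. Throughout,
\[
u:=1-|\zeta|^{2}.
\]
A smooth function is $O(u^{\infty})$ if it vanishes to infinite order at $u=0$.
Convergence in $C^{\infty}$ means uniform convergence of each derivative.
Repeated indices are summed.

\section{Lax Systems}
\label{seclax}

\subsection{Triplectic Manifolds}

\noi
Let $\cM$ be a triplectic manifold whose Casimirs are Grassmann-even. By
\cite[Sections 3--4]{bb} it has local coordinates $(q^{j},p_{j},c_{j})$,
$j=1,\ldots,n$, in which the non-zero fundamental brackets are
\begin{equation}
\{q^{j},p_{k}\}^{1}=\delta^{j}_{k},\qquad
\{q^{j},c_{k}\}^{2}=E^{j}{}_{k}(p,c),\qquad
\{q^{j},q^{k}\}^{2}=F^{jk}(p,c),
\label{brackets}
\end{equation}
with $E$ invertible. On the base $\cN$, with coordinates $(p,c)$, put
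$Y_{j}:=\pa/\pa p_{j}$ and $X_{j}:=E^{j}{}_{k}\,\pa/\pa c_{k}$. The closedness
conditions on $E$ say that
\begin{equation}
[Y_{j}-\lambda X_{j},\,Y_{k}-\lambda X_{k}]=0\qquad\mbox{for all }\lambda.
\label{commute}
\end{equation}
A function on $\cN$ is a Casimir of
$\{\cdot,\cdot\}^{1}-\lambda\{\cdot,\cdot\}^{2}$ exactly when the fields
$Y_{j}-\lambda X_{j}$ annihilate it.

\subsection{Para-Hypercomplex Manifolds}

\noi
A para-hypercomplex structure on $\cN$ is a class of local frames
$(X_{j},Y_{j})$, up to simultaneous $GL(n,\R)$ transformations, such that
$\mathrm{span}\{Y_{j}-\lambda X_{j}\}$ is involutive for every real $\lambda$.
The obstruction to involutivity is a cubic polynomial in $\lambda$. Hence it is
enough to check $\lambda=0,\infty,\pm1$, which is the definition by two
anticommuting parity structures used in \cite{bb}, and involutivity then holds
for complex $\lambda$ too. With $Z_{j}:=X_{j}-\I Y_{j}$ we have
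\begin{equation}
\bar Z_{j}-\zeta Z_{j}=\I(1+\zeta)(Y_{j}-\lambda X_{j}),\qquad
\lambda=\I\,\frac{1-\zeta}{1+\zeta}.
\label{cayley}
\end{equation}
The distributions spanned by these fields for $\zeta\in\D$ determine the
structure.

\subsection{Self-Dual Metrics}

\noi
A metric of signature $(2,2)$ has two families of totally null complex
$2$-planes. In a suitable local frame the planes of one family are spanned by
$\bar Z_{j}-\zeta Z_{j}$, $j=1,2$, and they are real for $|\zeta|=1$. Modulo
$\pa_{\bar\zeta}$, the horizontal lifts of these fields to the bundle of null
planes are $\bar Z_{j}-\zeta Z_{j}+f_{j}\pa_{\zeta}$, with $f_{j}$ cubic in
$\zeta$. The metric is {\em self-dual} if half of its Weyl tensor vanishes. For
the appropriate family this is equivalent to the lifts and $\pa_{\bar\zeta}$
spanning an involutive distribution \cite{penrose,ahs,lm07}. Both geometries are
therefore instances of the following notion.

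\begin{definition}
A {\bf Lax system} on an open set $U\subset\R^{2n}$ is a family of vector fields
\begin{equation}
L_{j}=\bar Z_{j}-\zeta Z_{j}+f_{j}\,\pa_{\zeta},\qquad j=1,\ldots,n,
\end{equation}
on $U\times\bD$, where $(Z_{j},\bar Z_{j})$ is a complex frame on $U$ and the
$f_{j}$ are polynomials in $\zeta$ with smooth coefficients, such that
\begin{enumerate}
\item the distribution
$\cV:=\mathrm{span}\{L_{1},\ldots,L_{n},\pa_{\bar\zeta}\}$ is involutive;
\item the vectors of $\cV$ tangent to $U\times S^{1}$ form the complexification
of a real distribution.
\end{enumerate}
\end{definition}

\noi
The real distribution defines an $n$-dimensional foliation $\cF$ of
$U\times S^{1}$. Para-hypercomplex structures are the case $f_{j}=0$.

\section{Twistor Theorem}
\label{secthm}

\subsection{Standard Model}

\noi
The standard Lax system on $\C^{n}$ has $Z_{j}=\pa/\pa z_{j}$ and $f_{j}=0$. Its
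distribution $\cV^{0}$ is the kernel of the differential of
\begin{equation}
\Pi(z,\zeta):=(w,\zeta),\qquad w:=z+\zeta\bar z.
\end{equation}
The map $\Pi$ is a diffeomorphism of $\C^{n}\times\D$, with inverse given by
\begin{equation}
z=\frac{w-\zeta\bar w}{u}.
\label{inverse}
\end{equation}
It collapses $\C^{n}\times S^{1}$ along the leaves onto the totally real manifold
\begin{equation}
\cP_{0}:=\{(w,\zeta)\mid|\zeta|=1,\ w=\zeta\bar w\}
=\{(e^{\I\theta/2}a,\,e^{\I\theta})\mid a\in\R^{n},\ \theta\in\R\}.
\end{equation}

\subsection{Twistor Data}

\begin{definition}
A {\bf twistor datum} is a smooth map $h:\R^{n}\times\R\to\R^{n}$, bounded
together with all its derivatives, such that
$h(-a,\theta+2\pi)=-h(a,\theta)$ and $\|\pa_{a}h\|\leq\frac12$ in operator norm.
Its {\bf real slice} is
\begin{equation}
\cP_{h}:=\{(e^{\I\theta/2}(a+\I h(a,\theta)),\,e^{\I\theta})\}\subset\C^{n+1}.
\end{equation}
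\end{definition}

\noi
No differential equation is imposed on $h$.

\subsection{Main Theorems}

\begin{theorem}[Twistor Theorem]
\label{thmtwistor}
\mbox{}
\begin{enumerate}
\item Let $h$ be a twistor datum. For each $z\in\C^{n}$ there is a unique
continuous map $\phi_{h}(z,\cdot):\bD\to\C^{n}$, holomorphic in $\D$, with
\begin{equation}
\phi_{h}(z,0)=z,\qquad
(\phi_{h}(z,\zeta),\zeta)\in\cP_{h}\quad\mbox{for }|\zeta|=1.
\label{rh}
\end{equation}
The map $\phi_{h}$ is smooth on $\C^{n}\times\bD$, and the kernels of
$d_{z}\phi_{h}(\cdot,\zeta)$ define a para-hypercomplex structure $\cN_{h}$ on
$\C^{n}=\R^{2n}$.
\item Every point of every smooth para-hypercomplex manifold has a neighborhood
that is isomorphic to an open subset of some $\cN_{h}$. The datum $h$ may be
chosen with compact support in $a$ and arbitrarily small in $C^{\infty}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Zollfrei Theorem]
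\label{thmzollfrei}
Every point of a smooth self-dual $4$-manifold of signature $(2,2)$ has a
neighborhood that is conformal to an open subset of $S^{2}\times S^{2}$, equipped
with a smooth Zollfrei self-dual metric.
\end{theorem}

\noi
The first part of Theorem~\ref{thmtwistor} is a variant of the disc construction
of \cite{lm07}. The new assertions are its second part and
Theorem~\ref{thmzollfrei}. The datum $h$ of a germ is not unique. Nor do we claim
that the extension of a Ricci-flat germ is Ricci-flat.

\section{Riemann--Hilbert Problem}
\label{secrh}

\noi
In this section we prove the first part of Theorem~\ref{thmtwistor}.

\subsection{Existence and Uniqueness}

\noi
Consider $\R^{n}$-valued functions of $\theta$ that change sign under
$\theta\to\theta+2\pi$. Their Fourier frequencies are half-integers. For such a
function $b$, let $\cH b$ be the real function for which $\cH b+\I b$ has only
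positive frequencies. The operator $\cH$ is an isometry of $L^{2}$ and commutes
with translations.

\noi
On the circle write $e^{-\I\theta/2}\phi=a+\I b$. Then $\phi$ extends
holomorphically with $\phi(0)=z$ if and only if
$a+\I b-2\re(ze^{-\I\theta/2})$ has only positive frequencies. So (\ref{rh})
amounts to $b=h(a,\theta)$ and
\begin{equation}
a=2\re(ze^{-\I\theta/2})+\cH\big[h(a,\theta)\big].
\label{bishop}
\end{equation}
The right-hand side is a contraction of $L^{2}$ with ratio $\frac12$, so there is
a unique solution. Comparing (\ref{bishop}) with its translates gives
$\|a(\cdot+\tau)-a\|_{L^{2}}=O(\tau)$. Hence $a$ and $b$ lie in the Sobolev space
$H^{1}$, and $\phi$ is continuous on $\bD$. A continuous holomorphic disc with
boundary on a smooth totally real manifold is smooth up to the boundary
\cite{chirka}, so $a$ is smooth.

\noi
The linearization of (\ref{bishop}) is $1-\cH M$, where
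$M(\theta):=\pa_{a}h(a(\theta),\theta)$ is smooth, periodic, and of norm at most
$\frac12$. It is invertible on $L^{2}$ by the Neumann series, and on each $H^{s}$
by taking difference quotients. The implicit function theorem in $H^{s}$,
$s\geq1$, shows that $\phi_{h}$ is smooth in $(z,\zeta)$.

\subsection{Partial Indices}

\noi
Fix $z$. A derivative $\psi$ of $\phi_{h}$ in a real direction of $\C^{n}$ is
holomorphic in $\zeta$, and its boundary values lie in the totally real spaces
\begin{equation}
T_{\theta}:=e^{\I\theta/2}(1+\I M(\theta))\,\R^{n}.
\end{equation}
By Birkhoff factorization \cite{globevnik}, there are integers $k_{j}$ and a
smooth map $G:\bD\to GL(n,\C)$, holomorphic in $\D$, such that
$T_{\theta}=G(e^{\I\theta})\,\mathrm{diag}(e^{\I k_{j}\theta/2})\,\R^{n}$. The
sum of the $k_{j}$ is the Maslov index of the loop $T_{\theta}$. It equals $n$,
as one sees by scaling $M$ to zero.

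\noi
Suppose that $k_{j}\geq2$ for some $j$. Multiply the $j$'th column of $G$ by
$1+\zeta^{k_{j}-2}$. This gives a holomorphic $f\neq0$ with boundary values in
$e^{-\I\theta}T_{\theta}$. The function $e^{\I\theta/2}f$ has only positive
frequencies, so its real and imaginary parts have equal $L^{2}$ norms. But its
imaginary part is $M$ times its real part. Hence $f=0$, a contradiction. Thus all
$k_{j}=1$.

\noi
A holomorphic map with boundary values in $e^{\I\theta/2}\R^{n}$ has the form
$v+\zeta\bar v$. Applying this to $G^{-1}\psi$, we obtain at the point $z$
\begin{equation}
d_{z}\phi_{h}=G(\zeta)\,(\sigma+\zeta\bar\sigma),\qquad \sigma:=G(0)^{-1}dz.
\end{equation}
If $(Z_{j},\bar Z_{j})$ is the frame dual to $(\sigma,\bar\sigma)$, the kernel of
$d_{z}\phi_{h}$ is spanned by the $\bar Z_{j}-\zeta Z_{j}$. These kernels depend
smoothly on $z$ and determine the frame up to $GL(n,\R)$, so the frame can
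locally be chosen smooth. They are involutive, being kernels of differentials.
This proves the first part of Theorem~\ref{thmtwistor}.
\proofbox

\noi
{\em A 4-dimensional example.} Let $n=2$ and $h=(0,\beta(a_{1},\theta))$. Then
(\ref{bishop}) is solved by one quadrature, and on the circle
\[
\phi_{1}=z_{1}+\zeta\bar z_{1},\qquad
\phi_{2}=z_{2}+\zeta\bar z_{2}
+e^{\I\theta/2}(\cH+\I)\big[\beta(2\re(z_{1}e^{-\I\theta/2}),\theta)\big].
\]

\section{Twistor Coordinates}
\label{seccas}

\noi
Let a Lax system be given near a point. Choose coordinates $z\in\C^{n}$ centered
there, with $Z_{j}=\pa/\pa z_{j}$ at the origin. Pull back by $z\mapsto\delta z$
and multiply the $L_{j}$ by $\delta$. For small $\delta>0$ this gives Lax systems
on $B_{5}$, with distributions $\cV^{\delta}$ and foliations $\cF^{\delta}$,
which converge in $C^{\infty}$ to the standard one as $\delta\to0$.

\begin{proposition}
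\label{propcoord}
There is an $r>0$ such that, for small $\delta$, there are smooth maps
\[
\Phi^{\delta}:B_{r}\times\bD\to\C^{n+1},\qquad
\gamma^{\delta}:\cP_{0}\to\C^{n+1},
\]
with the following properties.
\begin{enumerate}
\item $\Phi^{\delta}$ is annihilated by $\cV^{\delta}$. In particular it is
holomorphic in $\zeta$ and constant along the leaves of $\cF^{\delta}$.
\item $\Phi^{\delta}(B_{r}\times S^{1})\subset(\mathrm{id}+\gamma^{\delta})(\cP_{0})$,
and $\gamma^{\delta}$ is supported in a fixed compact set.
\item $\Phi^{\delta}\to\Pi$ and $\gamma^{\delta}\to0$ in $C^{\infty}$ as
$\delta\to0$.
\item If all $f_{j}=0$, the last components of $\Phi^{\delta}$ and
$\gamma^{\delta}$ are $\zeta$ and $0$, respectively.
\end{enumerate}
\end{proposition}

\noi
The proof occupies the rest of this section.

\subsection{Formal Solution at the Boundary}

\noi
The standard leaves in $\C^{n}\times S^{1}$ are affine spaces parallel to
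$\I e^{\I\theta/2}\R^{n}$. Each meets the slice $S:=\{|\zeta|=1,\ z=\zeta\bar z\}$
transversally, at its point nearest to $z=0$. For small $\delta$, following the
leaves of $\cF^{\delta}$ to $S$ therefore defines a smooth map
$\rho^{\delta}:B_{4}\times S^{1}\to S$. It is constant along the leaves, and
$\rho^{\delta}\to\rho^{0}$ in $C^{\infty}$. The map $\Pi\circ\rho^{\delta}$ takes
values in $\cP_{0}$, and $\Pi\circ\rho^{0}=\Pi$.

\noi
Fix a smooth function $\chi$ on $[0,\infty)$ that equals $1$ near $0$ and
vanishes beyond $\frac12$. For a smooth function
$f=\sum_{k}f_{k}(z)e^{\I k\theta}$ put
\begin{equation}
\cE f:=\sum_{k\geq0}f_{k}\,\zeta^{k}+\sum_{k<0}\chi(|k|u)\,f_{k}\,\zeta^{k}.
\end{equation}
The powers $\zeta^{k}$ are uniformly bounded on the supports of the cut-offs, and
the $f_{k}$ decay rapidly. So $\cE$ is an extension operator to $B_{4}\times\bD$,
continuous in $C^{\infty}$. Only terms with $|k|\geq\mathrm{const}/u$ contribute
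to $\pa_{\bar\zeta}\cE f$, which is therefore $O(u^{\infty})$. Define
\begin{equation}
\Pi^{\delta}:=\cE(\Pi\circ\rho^{\delta}).
\end{equation}
Then $\Pi^{\delta}\to\Pi$ in $C^{\infty}$.

\noi
We claim that $L_{j}\Pi^{\delta}=O(u^{\infty})$. At $u=0$, the field $L_{j}$
differs from a complex vector tangent to $\cF^{\delta}$ by a multiple of
$\pa_{\bar\zeta}$, so $L_{j}\Pi^{\delta}$ vanishes there. Since $L_{j}$ commutes
with $\pa_{\bar\zeta}$, we also have
$\pa_{\bar\zeta}L_{j}\Pi^{\delta}=O(u^{\infty})$. This equation expresses all
normal derivatives at $u=0$ through tangential ones, and the claim follows.

\subsection{Blow-Down}

\noi
Write $\Pi^{\delta}=(w',\zeta')$. Since $\Pi^{\delta}$ maps the boundary into
$\cP_{0}$, the functions $w'-\zeta'\bar w'$ and $1-|\zeta'|^{2}$ vanish at $u=0$.
Divided by $u$, they are smooth and converge in $C^{\infty}$ to $z$ and $1$. By
(\ref{inverse}), the map
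\begin{equation}
\Lambda^{\delta}:=\Pi^{-1}\circ\Pi^{\delta}
=\left(\frac{w'-\zeta'\bar w'}{1-|\zeta'|^{2}},\ \zeta'\right)
\end{equation}
is therefore smooth on $B_{4}\times\bD$. It preserves the boundary $u=0$ and
converges to the identity. For small $\delta$ it is a diffeomorphism onto a set
containing $B_{3}\times\bD$.

\noi
On $B_{3}\times\bD$ consider $\cV':=\Lambda^{\delta}_{*}\cV^{\delta}$. It is
involutive, it converges to $\cV^{0}$, and it annihilates $\Pi$ up to
$O(u^{\infty})$. The components of $d\Pi$ are linearly independent over $\C$ at
every point, including $u=0$, and their common kernel is $\cV^{0}$. Hence $\cV'$
has a frame that differs from the standard frame of $\cV^{0}$ by fields which are
$O(u^{\infty})$ and tend to zero in $C^{\infty}$. By Taylor's formula, each
derivative of these fields, divided by any power of $u$, tends uniformly to zero.

\noi
Now push forward to the {\em wedge}
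\begin{equation}
\cW:=\Pi(B_{3}\times\D)\subset\C^{n+1},
\end{equation}
with complex coordinates $\xi=(w,\zeta)$. Its edge lies in $\cP_{0}$. The map
$\Pi$ takes $\cV^{0}$ to the standard antiholomorphic tangent bundle, and every
derivative of $\Pi^{-1}$ is bounded by a power of $1/u$. Thus $\Pi_{*}\cV'$ is
spanned by fields
\begin{equation}
D_{a}=\bpa_{a}+\mu_{a}^{b}\,\pa_{b},\qquad a=1,\ldots,n+1,
\label{dfields}
\end{equation}
where $\pa_{b}=\pa/\pa\xi^{b}$ and the coefficients $\mu=\mu(\delta)$ satisfy
\begin{equation}
\sup_{\cW}\,u^{-N}|\pa^{\alpha}\mu|<\infty,\qquad
\lim_{\delta\to0}\,\sup_{\cW}\,u^{-N}|\pa^{\alpha}\mu|=0,
\label{muflat}
\end{equation}
for all $N$ and all real multi-indices $\alpha$. If all $f_{j}=0$, then
$\rho^{\delta}$, $\Pi^{\delta}$ and $\Lambda^{\delta}$ preserve $\zeta$, and so
$D_{a}\zeta=0$.

\subsection{Wedge Lemma}

\begin{lemma}[Wedge Lemma]
\label{lemwedge}
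There is an $r_{0}>0$ with the following property. Let the fields
{\rm(\ref{dfields})} span an involutive distribution on $\cW$ and satisfy
{\rm(\ref{muflat})}. Then for small $\delta$ there are functions $y^{b}$ on
$\Pi(B_{r_{0}/2}\times\D)$ such that
\begin{equation}
D_{a}(\xi^{b}+y^{b})=0.
\end{equation}
The map $y\circ\Pi$ extends smoothly to $B_{r_{0}/2}\times\bD$ and tends to zero
in $C^{\infty}$ as $\delta\to0$. If $D_{a}\xi^{b}=0$ for some $b$ and all $a$,
one may take $y^{b}=0$.
\end{lemma}

\noi
We prove this in Appendix~\ref{appwedge}. Granting it, put $r:=r_{0}/8$ and
\begin{equation}
\Phi^{\delta}:=(\Pi+y\circ\Pi)\circ\Lambda^{\delta}.
\end{equation}
This map is annihilated by $\cV^{\delta}$ in the interior, hence also on the
boundary, and it converges to $\Pi$.

\noi
At $u=0$ we have $\cV'=\cV^{0}$. So $y\circ\Pi$ is constant along the standard
leaves in $B_{r_{0}/2}\times S^{1}$. These leaves are convex, and the leaf over
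$(w,\zeta)\in\cP_{0}$ contains the point $(w/2,\zeta)$. Define
\begin{equation}
\gamma^{\delta}(w,\zeta):=\chi_{0}(w)\,(y\circ\Pi)(w/2,\zeta),
\end{equation}
where $\chi_{0}$ is a fixed cut-off, supported in $|w|<r_{0}$ and equal to $1$
for $|w|\leq r_{0}/2$. For small $\delta$, the map $\Lambda^{\delta}$ takes
$B_{r}\times S^{1}$ into $B_{r_{0}/4}\times S^{1}$, where $|w|\leq r_{0}/2$.
Hence $\Phi^{\delta}=(\mathrm{id}+\gamma^{\delta})\circ\Pi\circ\Lambda^{\delta}$
on $B_{r}\times S^{1}$. This proves Proposition~\ref{propcoord}.
\proofbox

\section{Proof of Main Theorems}
\label{secproof}

\subsection{Twistor Theorem}

\noi
It remains to prove the second part of Theorem~\ref{thmtwistor}. Apply
Proposition~\ref{propcoord} with $f_{j}=0$, and write
$\Phi^{\delta}=(\psi,\zeta)$. The manifold
$(\mathrm{id}+\gamma^{\delta})(\cP_{0})$ consists of the points
\[
\big(e^{\I\theta/2}(a+A(a,\theta)+\I B(a,\theta)),\ e^{\I\theta}\big).
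\]
Here $A$ and $B$ are real, change sign under
$(a,\theta)\to(-a,\theta+2\pi)$, are supported in a fixed ball in $a$, and tend
to zero in $C^{\infty}$. For small $\delta$ the map $a\mapsto a+A(a,\theta)$ is a
diffeomorphism of $\R^{n}$. So this manifold is $\cP_{h}$ for the compactly
supported twistor datum defined by $h(a+A,\theta)=B$, and $h\to0$ in $C^{\infty}$.

\noi
Put $\iota(z):=\psi(z,0)$. This map is $C^{1}$-close to the identity, so it is a
diffeomorphism of $B_{r}$ onto an open set. Each $\psi(z,\cdot)$ solves the
problem (\ref{rh}) with center $\iota(z)$. By uniqueness,
\begin{equation}
\psi(z,\zeta)=\phi_{h}(\iota(z),\zeta).
\end{equation}
The kernel of $d_{z}\psi$ contains the $L_{j}$, and it has rank $n$ because
$\psi$ is close to $z+\zeta\bar z$. Hence $\iota$ maps the span of the $L_{j}$ to
the kernel of $d_{z}\phi_{h}$, for every $\zeta$. It is therefore an isomorphism
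onto an open subset of $\cN_{h}$.
\proofbox

\subsection{Zollfrei Theorem}

\noi
We use the following result of LeBrun and Mason \cite{lm07}. Let
$\cP\subset\C P^{3}$ be the image of an embedding of $\R P^{3}$ that is
sufficiently close to the standard one in $C^{\infty}$. Then the holomorphic
discs with boundary on $\cP$ which are close to hemispheres of real lines form a
manifold $\cN_{\cP}\cong S^{2}\times S^{2}$. It carries a smooth Zollfrei
self-dual conformal structure of signature $(2,2)$, in which the discs through
any given point of $\cP$ form a totally null surface.

\noi
Regard $(w,\zeta)\in\C^{3}$ as the affine chart $t=1$ of $\C P^{3}$, with the real
structure $[w:\zeta:t]\mapsto[\bar w:\bar t:\bar\zeta]$. Then $\cP_{0}$ is the
part of $\R P^{3}$ in this chart, and the discs $\Pi(z,\cdot)$ are hemispheres of
real lines.

\noi
Apply Proposition~\ref{propcoord} to the Lax system of the given metric. Extend
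$\gamma^{\delta}$ by zero and put $\cP:=(\mathrm{id}+\gamma^{\delta})(\R P^{3})$.
For small $\delta$ the quoted result applies, and the discs
$\Phi^{\delta}(z,\cdot)$ belong to $\cN_{\cP}$. This defines a smooth map
$\iota:B_{r}\to\cN_{\cP}$. The variation of the disc in a direction $v\neq0$ is
close to $(v+\zeta\bar v,0)$, which is not tangent to the disc. So $\iota$ is a
local diffeomorphism.

\noi
Every real null vector in $B_{r}$ lies in a real null plane of the chosen family,
and is thus tangent to the projection of a leaf of $\cF^{\delta}$. Since
$\Phi^{\delta}$ is constant on that leaf, the corresponding discs pass through a
common point of $\cP$. Hence $d\iota$ maps null vectors to null vectors. Two
nondegenerate indefinite quadratic forms, one of which vanishes on the null cone
of the other, are proportional. After changing the overall sign of the metric on
$\cN_{\cP}$ if necessary, $\iota$ is conformal.
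\proofbox

\section{Consequences}
\label{seccons}

\subsection{Triplectic Manifolds without Bi-Darboux Coordinates}

\noi
In bi-Darboux coordinates the pencil of brackets has Casimirs that are linear in
$\lambda$. Proposition~\ref{propcoord} and (\ref{cayley}) give a substitute that
needs no factorization condition.

\begin{corollary}
Near every point of a smooth triplectic manifold with Grassmann-even Casimirs,
the brackets $\{\cdot,\cdot\}^{1}-\lambda\{\cdot,\cdot\}^{2}$ have $n$
independent complex Casimirs which depend holomorphically on $\lambda$ for
$\im\lambda>0$, and smoothly up to $\lambda\in\R\cup\{\infty\}$.
\end{corollary}

\noi
On any para-hypercomplex manifold, the frames $X_{j}$ and $Y_{j}$ are the images
of a frame of one rank $n$ bundle $V$ under two injections into the tangent
bundle. Both images are involutive. So $V$ is a Lie algebroid in two ways, and
$V^{*}$ carries two linear Poisson brackets. After reversing the Grassmann parity
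of the fibers it carries two antibrackets.

\noi
Choose local first integrals $p_{k}$ of the $X_{j}$, and normalize the frame by
$Y_{j}p_{k}=\delta_{jk}$. Then the commutators (\ref{commute}) lie in the span of
the $Y_{j}-\lambda X_{j}$ and annihilate the $p_{k}$, so they vanish. In this
frame the brackets on $V^{*}$ are (\ref{brackets}) with $F=0$. Let $\cM_{h}$
denote the triplectic manifold obtained in this way from $\cN_{h}$. It is
$\R^{3n}$ in the even case and $\R^{2n|n}$ in the odd case.

\begin{corollary}
Every smooth triplectic structure {\rm(\ref{brackets})} with $F=0$ is locally
isomorphic to an open subset of some $\cM_{h}$. In particular, this holds for
every odd triplectic supermanifold with Grassmann-even Casimirs.
\end{corollary}

\noi
{\sc Proof}: An isomorphism of para-hypercomplex structures lifts to $V^{*}$, so
the first statement follows from Theorem~\ref{thmtwistor}. In the odd case
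$F^{jk}$ is a Grassmann-odd function of the even variables $(p,c)$, and hence
vanishes.
\proofbox

\subsection{Analytic Approximation}

\begin{corollary}
Every point of a smooth para-hypercomplex manifold has a coordinate neighborhood
on which the structure is a $C^{\infty}$ limit of real-analytic para-hypercomplex
structures.
\end{corollary}

\noi
{\sc Proof}: By Theorem~\ref{thmtwistor} it suffices to treat $\cN_{h}$ on a
bounded set. Convolve $h$ with Gaussians in $(a,\theta)$. This preserves the
symmetry and the bound on $\pa_{a}h$, and gives twistor data
$h_{\varepsilon}\to h$ in $C^{\infty}$ that extend to entire functions. For
$h_{\varepsilon}$, equation (\ref{bishop}) is analytic in
$(z,a)\in\C^{n}\times H^{s}$, and its linearization is invertible. By the implicit
function theorem, $\phi_{h_{\varepsilon}}$ is real-analytic in $z$ and converges
to $\phi_{h}$ with all derivatives on bounded sets. The same then holds for the
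kernels of the differentials.
\proofbox

\appendix

\section{Wedge Lemma}
\label{appwedge}

\noi
Here we prove Lemma~\ref{lemwedge}. For small $\delta$, the fields $D_{a}$ span
the antiholomorphic tangent bundle of an integrable almost complex structure $J$
on $\cW$. By the Newlander--Nirenberg theorem \cite{nn}, $(\cW,J)$ is a complex
manifold. We write $Dv=\bpa v+\mu\,\pa v$ for the collection $(D_{a}v)$, and call
$g=(g_{a})$ {\em closed} if it is locally of the form $Dv$. We regard $z$ as the
function (\ref{inverse}) on $\cW$.

\noi
Each constant below depends on finitely many of the seminorms (\ref{muflat}),
and so stays bounded as $\delta\to0$. Only Subsection~\ref{apppsc} and the
ellipticity of $D$ require $\delta$ to be small.

\subsection{Pseudoconvex Wedges $\Omega_{R}$}
\label{apppsc}

\noi
Put $Q:=|z|^{2}+\frac14\sqrt{u}$ and $\varrho_{R}:=u(Q-R^{2})$ for $1\leq R\leq2$.
We first compute the Levi form of $\varrho_{R}$ for the standard complex
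structure. Let
\[
K:=\frac{|w|^{2}-\re(\bar\zeta\,w\cdot w)}{u},\qquad
\omega:=dw-\bar z\,d\zeta,
\]
where the dot is the bilinear scalar product. Direct differentiation gives
\[
u|z|^{2}=2K-|w|^{2},\qquad
\bpa K=z\cdot d\bar w-\tfrac12\,z\cdot z\,d\bar\zeta,\qquad
\pa z=\omega/u.
\]
So the Levi form of $K$ is $|\omega|^{2}/u$, and that of $\varrho_{R}$ is
\begin{equation}
\frac{2}{u}|\omega|^{2}-|dw|^{2}
+\left(\frac{3|\zeta|^{2}}{16\sqrt u}-\frac38\sqrt u+R^{2}\right)|d\zeta|^{2}.
\label{levi}
\end{equation}
On $\cW$ we have $|dw|^{2}\leq2|\omega|^{2}+18|d\zeta|^{2}$. Hence there is a
$u_{0}\in(0,1)$ such that, for $u\leq u_{0}$, the form (\ref{levi}) is at least
$|\omega|^{2}+|d\zeta|^{2}$. It then dominates a fixed multiple of the Euclidean
metric.

\noi
The Levi form with respect to $J$ differs from (\ref{levi}) by terms that contain
$\mu$ or its first derivatives, multiplied by derivatives of $\varrho_{R}$ of
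order at most two. The latter are bounded by a power of $1/u$. By (\ref{muflat}),
$\varrho_{R}$ is $J$-plurisubharmonic on $\cW\cap\{u\leq u_{0}\}$ for small
$\delta$.

\noi
Put $r_{0}:=u_{0}/12$ and $\nu:=|w|^{2}+r_{0}^{2}|\zeta|^{2}$, and define
\begin{equation}
\Omega_{R}:=\{\xi\mid|\zeta|<1,\ Q<R^{2},\ \nu<(1+R^{2})r_{0}^{2}\}
\subset\cW,\qquad 1\leq R\leq2.
\end{equation}
On $\Omega_{R}$ we have $|w|<3r_{0}$. Where $u\geq u_{0}$, this implies
$|z|\leq\frac12$, $Q\leq\frac12$, and $-\varrho_{R}\geq u_{0}/2$. Let $\kappa$ be
a smooth, convex, non-decreasing and unbounded function which is constant on
$(-\infty,1+\log(2/u_{0})]$. Then
\[
\kappa(-\log(-\varrho_{R}))-\log\big((1+R^{2})r_{0}^{2}-\nu\big)
\]
is $J$-plurisubharmonic on $\Omega_{R}$ for small $\delta$. It is an exhaustion
function, also near the edge, because $-\varrho_{R}\leq4u$. Thus
$(\Omega_{R},J)$ is weakly pseudoconvex.

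\subsection{$L^{2}$ and Interior Estimates}

\noi
We use the weighted Sobolev norms
\begin{equation}
\|f\|_{s,N;R}:=\sum_{|\alpha|\leq s}\|u^{N}\pa^{\alpha}f\|_{L^{2}(\Omega_{R})},
\qquad \|f\|_{s;R}:=\|f\|_{s,0;R}.
\end{equation}

\noi
Recall H\"ormander's estimate in the following form
\cite[Chapter VIII, \S6]{demailly}. On a weakly pseudoconvex K\"ahler manifold,
let $\varphi$ be a weight whose complex Hessian, added to the Ricci form,
dominates the K\"ahler form. Then every $\bpa$-closed $(0,1)$-form in
$L^{2}(e^{-\varphi})$ is $\bpa$ of a function of no larger norm.

\noi
For small $\delta$, the function $|\xi|^{2}$ is a K\"ahler potential for $J$. Its
metric is uniformly equivalent to the Euclidean one and has bounded curvature.
Take $\varphi=C|\xi|^{2}$ with $C$ large. This weight is bounded, so every smooth
closed $g\in L^{2}(\Omega_{R})$ has a solution
\begin{equation}
Dv=g,\qquad \|v\|_{0;R}\leq C\|g\|_{0;R}.
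\label{hormander}
\end{equation}

\noi
The operator $D$ is uniformly elliptic, with bounded derivatives of its
coefficients. So $v$ is smooth, and on concentric balls of radii $\ell\leq1$ and
$2\ell$ it satisfies
\[
\sum_{|\alpha|\leq s+1}\ell^{|\alpha|}\|\pa^{\alpha}v\|_{L^{2}(\ell)}
\leq C_{s}\Big(\|v\|_{L^{2}(2\ell)}
+\sum_{|\alpha|\leq s}\|\pa^{\alpha}g\|_{L^{2}(2\ell)}\Big).
\]
Since $|\nabla Q|\leq C/u$, there is a $c>0$ such that the ball of radius
$2c\tau u(\xi)$ around any $\xi\in\Omega_{R-\tau}$ lies in $\Omega_{R}$, and $u$
varies on it by at most a factor of $2$. Summing over a covering of bounded
overlap by such balls, we get
\begin{equation}
\|v\|_{s+1,s+1;R-\tau}\leq C_{s}\,\tau^{-s-1}\|g\|_{s;R},
\qquad 0<\tau\leq R-1.
\label{interior}
\end{equation}
The derivatives of $v$ may thus grow at the edge. But (\ref{muflat}) gives
\begin{equation}
\|\mu f\|_{s;R}\leq C_{s,N}\|f\|_{s,N;R}\qquad\mbox{for every }N.
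\label{absorb}
\end{equation}
Since $\bpa v=g-\mu\,\pa v$, the standard antiholomorphic derivative of $v$ does
not grow:
\begin{equation}
\|\bpa v\|_{s;R-\tau}\leq C_{s}\,\tau^{-s-1}\|g\|_{s;R}.
\label{dbarv}
\end{equation}

\subsection{Dilations}

\noi
The flow $\xi\mapsto e^{-t}\xi$, $t\geq0$, maps each $\Omega_{R}$ into itself.
Indeed, $\nu$ decreases along it, and differentiating $uz=w-\zeta\bar w$ gives
\[
\dot u=2|\zeta|^{2},\qquad
u\dot z=-(1+|\zeta|^{2})z+\zeta\bar w,\qquad
u\dot Q\leq-2|z|^{2}+2|z||w|+\tfrac14.
\]
If $Q\geq1$, then $|z|^{2}\geq\frac34$. Since $|w|<\frac14$, it follows that
$\dot Q<0$ there.

\noi
Put $(T_{t}f)(\xi):=f(e^{-t}\xi)$ and $\tilde T_{t}:=e^{-t}T_{t}$ for
$0<t\leq1$. Then $\pa T_{t}=\tilde T_{t}\pa$ and $\bpa T_{t}=\tilde T_{t}\bpa$.
We have $u(e^{-t}\xi)\geq\max(u(\xi),t/2)$, and therefore
\begin{equation}
\|T_{t}f\|_{s,N;R}\leq C\|f\|_{s,N;R},\qquad
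\|T_{t}f\|_{s;R}\leq C\,t^{-N}\|f\|_{s,N;R}.
\label{dilate}
\end{equation}
The generator of $\tilde T_{t}$ is a first-order operator with linear
coefficients. Integrating it gives
$\|(1-\tilde T_{t})f\|_{s,N;R}\leq Ct\|f\|_{s+1,N;R}$. Hence, for integers
$0\leq m\leq k$,
\begin{equation}
\|(1-\tilde T_{t})^{k}f\|_{s,N;R}\leq C^{k}\,t^{m}\|f\|_{s+m,N;R},
\label{difference}
\end{equation}
where $C$ depends on $s$, $m$ and $N$, but not on $k$ or $t$.

\subsection{Smooth Solutions up to the Edge}

\begin{lemma}
\label{lemsolve}
Let $g$ be smooth and closed on $\Omega_{2}$, with $\|g\|_{s;2}<\infty$ for all
$s$. Then there is a function $y$ on $\Omega_{1}$ with $Dy=g$ and
\begin{equation}
\|y\|_{s;1}\leq C_{s}\|g\|_{3s+3;2}\qquad\mbox{for all }s.
\end{equation}
\end{lemma}

\noi
{\sc Proof}: Put $R_{k}:=1+2^{-k}$ and $t_{k}:=\exp(-2^{k})$, so that
$t_{k}=t_{k-1}^{2}$ and $kt_{k}\leq1$. Start with $g_{1}:=g$ on
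$\Omega_{R_{0}}=\Omega_{2}$. Given a closed $g_{k}$ on $\Omega_{R_{k-1}}$, let
$v_{k}$ solve $Dv_{k}=g_{k}$ as in (\ref{hormander}). On $\Omega_{R_{k}}$ define
\begin{align}
y_{k}&:=v_{k}-(1-T_{t_{k}})^{k}v_{k}
=\sum_{j=1}^{k}(-1)^{j+1}\binom{k}{j}\,T_{jt_{k}}v_{k},\\
g_{k+1}&:=g_{k}-Dy_{k}=D(1-T_{t_{k}})^{k}v_{k}.
\end{align}
Then $g_{k+1}$ is closed, and
\begin{equation}
g_{k+1}=(1-\tilde T_{t_{k}})^{k}\,\bpa v_{k}
+\mu\,(1-\tilde T_{t_{k}})^{k}\,\pa v_{k}.
\end{equation}
Let $0\leq m\leq k$. Estimate the first term by (\ref{difference}) with $N=0$
and by (\ref{dbarv}). Estimate the second term by (\ref{absorb}) and
(\ref{difference}) with $N=s+m+1$, and by (\ref{interior}). In both cases
$\tau=2^{-k}$. The result is
\begin{equation}
\|g_{k+1}\|_{s;R_{k}}\leq C^{k}\,t_{k}^{m}\,\|g_{k}\|_{s+m;R_{k-1}},
\label{step}
\end{equation}
with $C$ depending on $s$ and $m$ only.

\noi
For $m=0$ no derivative is lost, so iterating (\ref{step}) gives
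$\|g_{k}\|_{s;R_{k-1}}\leq C^{k^{2}}\|g\|_{s;2}$ for every $s$. Inserting this
into (\ref{step}), we obtain for all $s$ and $m$
\begin{equation}
\|g_{k}\|_{s;R_{k-1}}\leq C^{k^{2}}\,t_{k-1}^{m}\,\|g\|_{s+m;2}.
\label{decay}
\end{equation}
The finitely many $k\leq m$ are covered by enlarging $C$.

\noi
Every term of $y_{k}$ is dilated for a time of at least $t_{k}$. So the second
inequality in (\ref{dilate}), with $N=s+1$, and (\ref{interior}) give
\[
\|y_{k}\|_{s;R_{k}}\leq C^{k}\,t_{k}^{-s-1}\|g_{k}\|_{s;R_{k-1}}.
\]
Now use (\ref{decay}) with $m=2s+3$:
\[
\|y_{k}\|_{s;1}\leq C^{k^{2}}\,t_{k-1}\,\|g\|_{3s+3;2}.
\]
The right-hand side is summable in $k$. Hence $y:=\sum_{k}y_{k}$ converges in
every norm $\|\cdot\|_{s;1}$ and obeys the stated bounds. Finally
$Dy=g-\lim_{k}g_{k}=g$ by (\ref{decay}).
\proofbox

\subsection{Proof of Wedge Lemma~\ref{lemwedge}}

\noi
Apply Lemma~\ref{lemsolve} to $g=-D\xi^{b}$, that is, $g_{a}=-\mu_{a}^{b}$. If
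$g=0$, take $y^{b}=0$. By (\ref{muflat}), each norm $\|y^{b}\|_{s;1}$ is finite
and tends to zero as $\delta\to0$.

\noi
The polynomial map $\Pi$ takes $B_{r_{0}/2}\times\D$ into $\Omega_{1}$, with
Jacobian $u^{n}$. So every derivative of $y\circ\Pi$ is square integrable with
weight $u^{n}$, and hence with weight $u^{2n}$. Hardy's inequality in the radial
direction of the disc reads
\[
\int u^{l}|f|^{2}\leq C\int u^{l+2}\big(|f|^{2}+|\nabla f|^{2}\big),
\qquad l\geq0.
\]
Applying it $n$ times removes the weight. Thus $y\circ\Pi$ lies in every Sobolev
space of the convex domain $B_{r_{0}/2}\times\D$, with norms tending to zero. By
Sobolev's embedding theorem it extends smoothly to the closure and tends to zero
in $C^{\infty}$.
\proofbox

\end{document}
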